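# The Fano criterion for homogeneous toric bundles by one Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podestà and Spiro proved that a homogeneous toric bundle over a flag manifold is Fano if and only if its fibre is Fano and a translate of the fibre's moment polytope lies in the open Weyl chamber. We give a short, self-contained proof. The only curvature computation is a second-order expansion of an invariant Hermitian norm along one fibre. The proof uses no toric geometry, so it applies to any compact complex fibre with a torus action.

## 1. The theorem

Let $G$ be a compact connected semisimple Lie group with Killing form $\mathcal B$. Let $V=G^{\mathbb C}/P=G/K$ be a flag manifold, with $K=G\cap P$ and base point $o=eP$.

Let $T$ be a compact torus and $F$ a compact connected complex manifold with a holomorphic $T^{\mathbb C}$-action. Let $\tau:P\to T^{\mathbb C}$ be a holomorphic homomorphism, and write $\tau$ also for its differential. Since $K$ is compact, $\tau(K)\subset T$. Put
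$$M=G^{\mathbb C}\times_{P,\tau}F ,$$
and identify $F$ with the fibre of $M\to V$ over $o$. When $F$ is toric, $M$ is called a *homogeneous toric bundle*. We follow the conventions of [PS].

**The chamber.** Fix a maximal torus of $K$; it is also maximal in $G$. A bar denotes conjugation of $\mathfrak g^{\mathbb C}$ with respect to $\mathfrak g$. Choose root vectors with
$$\overline{E_\alpha}=-E_{-\alpha},\qquad [E_\alpha,E_{-\alpha}]=H_\alpha\in i\mathfrak k,$$
where $H_\alpha$ is the $\mathcal B$-dual of $\alpha$. Let $R_{\mathfrak m}^+$ be the set of roots with $E_\alpha\notin\mathfrak p$. For these roots $E_{-\alpha}\in\mathfrak p$.

Let $\mathfrak z$ be the centre of $\mathfrak k$, and extend elements of $\mathfrak z^*$ by zero on $\mathfrak z^\perp$. The chamber $\mathcal C^\vee$ is the image of $\{W\in\mathfrak z: i\alpha(W)>0\text{ for all }\alpha\in R^+_{\mathfrak m}\}$ under $W\mapsto-\mathcal B(W,\cdot)$. That is,
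$$\mathcal C^\vee=\{\xi\in\mathfrak z^*:\ \langle\xi,-iH_\alpha\rangle>0\ \text{ for all }\alpha\in R^+_{\mathfrak m}\}.\tag{1}$$
Let $\tau^*:\mathfrak t^*\to\mathfrak z^*$ be the transpose of $\tau|_{\mathfrak z}$. Since $\tau$ kills $[\mathfrak k,\mathfrak k]=\mathfrak k\cap\mathfrak z^\perp$, we have $\langle\tau^*\eta,X\rangle=\langle\eta,\tau X\rangle$ for all $X\in\mathfrak k$.

**The moment maps.** Write $\hat X$ for the vector field generating the action of $e^{tX}=\exp(tX)$. A moment map for an invariant closed 2-form $\rho$ is an equivariant map $\Phi$ with $d\langle\Phi,X\rangle=\rho(\cdot,\hat X)$. Ricci forms are normalized to represent $c_1$.

Let $\omega_V$ be the invariant Kähler–Einstein form on $V$ that equals its Ricci form, and let $\mu:V\to\mathfrak g^*$ be its moment map. The value $\mu(o)$ is $K$-fixed, so it lies in $\mathfrak z^*$. The mean value of $\mu$ is $G$-fixed, so it is zero.

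Suppose $F$ is Fano and $\rho\in c_1(F)$ is a $T$-invariant Kähler form. Let $\omega_\rho\in c_1(F)$ be the $T$-invariant Kähler form with Ricci form $\rho$, given by the Calabi–Yau theorem. The *metrically normalized* moment map $\mu_\rho:F\to\mathfrak t^*$ is the moment map for $\rho$ with $\int_F\mu_\rho\,\omega_\rho^{\dim F}=0$.

**Theorem.** *$c_1(M)>0$ if and only if $F$ is Fano and*
$$\mu(o)+\tau^*\mu_\rho(F)\subset\mathcal C^\vee .\tag{2}$$
*Condition (2) holds for one choice of $\rho$ if and only if it holds for every choice.*

For toric $F$, the set $\tau^*\mu_\rho(F)$ is the polytope $\Delta_{\tau,F}$ of [PS], and this is Theorem 1.1 of that paper. We do not assume that $F$ is toric or that $\tau$ is surjective.

## 2. Earlier proofs and what is new

**The original proof.** Podestà and Spiro [PS] develop "algebraic representatives" of invariant closed 2-forms, and use Koszul's formula to find the representative of a Ricci form on the regular set. They then construct a family of Kähler metrics on $M$, compute their Ricci forms, and remove an exact term. Their converse uses the convexity of moment images.

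**Yao's proof.** The simplest direct proof I know of is Yao's [Y, Theorem 2], which also covers other line bundles. He replaces the Kähler metrics by a Hermitian metric induced from the fibre, and we do the same. His curvature computation uses algebraic representatives, a proposition on their invariance, a product description of the open orbit, and a Koszul-type formula for line bundles. The mixed terms vanish there because the torus directions span the tangent space of the fibre on its open orbit. His converse invokes [PS, Lemma 3.1(b)].

**Other approaches.** Homogeneous toric bundles are horospherical, so one can also use Pasquier's classification of Fano horospherical varieties [P]. This rests on Luna–Vust theory and on Brion's descriptions of ample and anticanonical divisors. Delcroix [D2, §2] computes curvature forms on horospherical homogeneous spaces, which here means on the open orbit.

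**What is new.** The contribution of this note is the proof. Identity (6) below gives the vertical, mixed and horizontal parts of the curvature at once. It holds at every point of the fibre and for every invariant norm. Thus the algebraic representatives, the Koszul formulas and the open orbit all drop out, and the same computation serves both implications. The converse is finished by looking at a minimum of one function, with no convexity theorem. The extension to non-toric fibres needs no further argument.

The proof uses only the root decomposition, Cartan's and Stokes' formulas, the $\partial\bar\partial$-lemma, and the expansion
$$e^Xe^Y=\exp\bigl(X+Y+\tfrac12[X,Y]+\text{terms of order}\ge3\bigr).$$

**Borrowed ideas.** Using this Baker–Campbell–Hausdorff expansion to compute complex Hessians of invariant functions is a technique I know from Delcroix [D1, §1.4]. The block form of the resulting curvature is familiar from minimal coupling [GLS]. Lemma 1 is classical [K, M, F], and its proof is included.

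## 3. Proof

All norms on line bundles are smooth and Hermitian. The curvature of a norm is
$$\Theta=-\frac{i}{2\pi}\partial\bar\partial\log\|s\|^2,$$
where $s$ is a local holomorphic frame. By the $\partial\bar\partial$-lemma, a compact complex manifold $N$ has $c_1(N)>0$ exactly when $K_N^{-1}=\det T^{1,0}N$ has a norm of positive curvature.

Suppose a complex Lie group acts holomorphically on a normed line bundle $L$, linearly on fibres. For $Y$ in its Lie algebra, define the *stretching rate*
$$\ell_x(Y)=\frac{d}{dt}\Big|_{t=0}\log\|e^{tY}v\|,\qquad 0\ne v\in L_x .$$
It is independent of $v$, real-linear in $Y$, and additive under tensor products. If $\hat Y$ vanishes at $x$, then $e^{tY}$ acts on $L_x$ by scalars, and so $\ell_x(Y)$ *does not depend on the norm*.

### Moment maps are stretching rates

**Lemma 1.** *Let $U$ be a compact connected Lie group, with $U^{\mathbb C}$ acting holomorphically on a compact connected complex $n$-manifold $N$. Let $\omega$ be a $U$-invariant Kähler form with Ricci form $\rho$, and give $K_N^{-1}$ the induced norm. If $\Phi$ is a moment map for $\rho$ with $\int_N\Phi\,\omega^n=0$, then*
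$$\ell_x(iX)=2\pi\langle\Phi(x),X\rangle\qquad(X\in\mathfrak u).$$

*Proof.* On the complement of the zero section of $K_N^{-1}$, consider the $U$-invariant 1-form $\theta=(d\log\|\cdot\|)\circ J$. Suppressing pullbacks, we have
$$\theta(\hat X)=\ell(iX),\qquad d\theta=-i\partial\bar\partial\log\|\cdot\|^2=2\pi\rho.$$
Cartan's formula and $\mathcal L_{\hat X}\theta=0$ give $d\,\ell(iX)=2\pi\rho(\cdot,\hat X)$. So the two sides of the claimed identity differ by a constant.

Since $\|v\|^2$ is a constant multiple of $\omega^n(v\wedge\bar v)$, we have $2\ell(iX)\,\omega^n=\mathcal L_{J\hat X}\,\omega^n$. This form is exact, so both sides have mean zero, and the constant vanishes. ∎

### The expansion

From now on let $L=K_M^{-1}$, with its natural $G^{\mathbb C}$-action. The exact sequence $0\to TF\to TM|_F\to F\times T_oV\to0$ gives a $P$-equivariant isomorphism
$$L|_F\cong (K_V^{-1})_o\otimes K_F^{-1}.\tag{3}$$
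The group $P$ acts on the first factor by a character and on the second through $\tau$. Hence $P$ acts on $L|_F$ through an abelian group, and $\exp[\mathfrak p,\mathfrak p]$ fixes $L|_F$ pointwise.

**Lemma 2.** *A $G$-invariant norm on $L$ has positive curvature if and only if its restriction to $L|_F$ has positive curvature and*
$$\ell_x(H_\alpha)>0\quad\text{for all }x\in F,\ \alpha\in R^+_{\mathfrak m}.\tag{4}$$

*Proof.* Let $x\in F$. The real-linear form $\ell_x$ vanishes on $\mathfrak g$ and on $[\mathfrak p,\mathfrak p]$. Every root vector in $\mathfrak p$ lies in $[\mathfrak p,\mathfrak p]$, because $\mathfrak p$ contains the Cartan subalgebra. So if $Y$ belongs to a root space of $\mathfrak g^{\mathbb C}$, at least one of $Y,\bar Y$ lies in $[\mathfrak p,\mathfrak p]$, while $Y+\bar Y\in\mathfrak g$. Therefore $\ell_x$ vanishes on every root space.

Put $Z=\sum z_\alpha E_\alpha$, with all sums taken over $R^+_{\mathfrak m}$. Then $\bar Z=-\sum\bar z_\alpha E_{-\alpha}$ lies in $[\mathfrak p,\mathfrak p]$. For $\alpha\neq\beta$, the bracket $[E_\alpha,E_{-\beta}]$ is zero or a root vector. Hence
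$$\ell_x([Z,\bar Z])=-\sum|z_\alpha|^2\,\ell_x(H_\alpha).\tag{5}$$

Let $v\in L_x$. Since $e^{\bar Z}$ fixes $v$, and $e^{-Z-\bar Z}\in G$ preserves the norm,
$$\|e^Zv\|=\|e^{-Z-\bar Z}e^Ze^{\bar Z}v\|=\bigl\|\exp\bigl(\tfrac12[Z,\bar Z]+O(|z|^3)\bigr)\,v\bigr\|.\tag{6}$$
Take $v=s(x)$, where $s$ is a local holomorphic frame of $L|_F$. By the definition of $\ell$, we have $\log\|e^Yv\|=\log\|v\|+\ell_x(Y)+O(|Y|^2)$. So (5) and (6) give
$$-\log\|e^Zs(x)\|^2=-\log\|s(x)\|^2+\sum\ell_x(H_\alpha)\,|z_\alpha|^2+O(|z|^3).$$
The remainder is smooth in $(z,x)$ and the estimate is locally uniform in $x$. Thus all its second derivatives vanish at $z=0$.

The $E_\alpha$ with $\alpha\in R^+_{\mathfrak m}$ form a basis of $\mathfrak g^{\mathbb C}/\mathfrak p$. Hence the map $(z,x)\mapsto e^Zx\in M$ is a local biholomorphism along $z=0$, and $e^Zs(x)$ is a holomorphic frame of $L$. Applying $\frac i{2\pi}\partial\bar\partial$ at $(0,x)$ gives
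$$\Theta=\Theta_F+\frac{i}{2\pi}\sum\ell_x(H_\alpha)\,dz_\alpha\wedge d\bar z_\alpha ,$$
where $\Theta_F$ is the curvature of $L|_F$. The lemma follows, because $\Theta$ is $G$-invariant and $G\cdot F=M$. ∎

### Proof of the Theorem

**Rewriting (2).** Suppose $F$ is Fano, and fix any $\rho$ as in §1. Through (3), the forms $\omega_V$ and $\omega_\rho$ give a $K$-invariant norm on $L|_F$ with curvature $\rho$. Since $L=G\times_KL|_F$, it extends to a $G$-invariant norm $\|\cdot\|_\rho$ on $L$. Denote its stretching rate by $\ell^\rho$.

Apply Lemma 1 to $(V,\omega_V)$ and to $(F,\omega_\rho)$, and add the results. This gives
$$\ell^\rho_x(H_\alpha)=2\pi\,\bigl\langle\mu(o)+\tau^*\mu_\rho(x),\,-iH_\alpha\bigr\rangle\qquad(x\in F).\tag{7}$$
By (1), condition (2) is therefore exactly condition (4) for $\|\cdot\|_\rho$.

**Sufficiency.** Suppose $F$ is Fano and (2) holds for some $\rho$. By Lemma 2, $\|\cdot\|_\rho$ has positive curvature. Hence $c_1(M)>0$.

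**Necessity.** Suppose $c_1(M)>0$. Choose a positively curved norm on $L$ and average its logarithm over $G$. This averages the curvature, so the result is a $G$-invariant, positively curved norm. Call its stretching rate $\ell'$. By (3) and Lemma 2, $F$ is Fano and $\ell'_x(H_\alpha)>0$ for all $x\in F$ and $\alpha\in R^+_{\mathfrak m}$.

Now take any $\rho$ and any $\alpha\in R^+_{\mathfrak m}$, and put $W=\tau(-iH_\alpha)\in\mathfrak t$. By (7), the function $x\mapsto\ell^\rho_x(H_\alpha)$ on $F$ has differential $2\pi\rho(\cdot,\hat W)$. Let $x_0$ be a point where it attains its minimum. Since $\rho$ is nondegenerate, $\hat W$ vanishes at $x_0$, and so does $\hat H_\alpha|_F=J\hat W$. The stretching rate of $H_\alpha$ at $x_0$ is therefore independent of the norm, and
$$\min_{x\in F}\ell^\rho_x(H_\alpha)=\ell^\rho_{x_0}(H_\alpha)=\ell'_{x_0}(H_\alpha)>0 .$$
Thus (2) holds for every $\rho$. ∎

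## 4. Complements

Nothing in this section is needed for the proof above.

**The polytope.** At a $T$-fixed point $x$, Lemma 1 reads
$$\langle\mu_\rho(x),W\rangle=\frac{i}{2\pi}\operatorname{tr}_{\mathbb C}(W|T_xF).$$
For a Hamiltonian torus action on a compact connected symplectic manifold, the moment image is the convex hull of the images of the fixed points [A, GS]. So $\mu_\rho(F)$ is independent of $\rho$, and for toric $F$ it is the canonical polytope of [PS, §4].

Likewise, Lemma 1 gives $2\pi\langle\mu(o),-iH_\alpha\rangle=\sum_{\beta\in R_{\mathfrak m}^+}\beta(H_\alpha)$. Since $\mathcal C^\vee$ is convex, (2) is equivalent to the finitely many inequalities
$$\sum_{\beta\in R^+_{\mathfrak m}}\beta(H_\alpha)+\operatorname{tr}_{\mathbb C}\bigl(\tau(H_\alpha)\,|\,T_xF\bigr)>0\qquad(\alpha\in R^+_{\mathfrak m},\ x\in F^T).\tag{8}$$

**An example that checks the signs.** Let $M$ be the bundle of lines in $\bigoplus_j\mathcal O(a_j)\to\mathbb P^1$. Then (8) says that $2+\sum_j(a_j-a_k)>0$ for every $k$.

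- For $a=(0,n)$ with $n\ge0$, the Hirzebruch surface is Fano exactly when $n\le1$.
- For $a=(0,0,-1)$ the condition holds. Here $M$ is the blow-up of $\mathbb P^3$ along a line.
- For $a=(0,0,1)$ it fails. Here $M$ contains a rational curve with normal bundle $\mathcal O(-1)^{\oplus2}$.

**Other line bundles.** Let $L_F$ be a $T^{\mathbb C}$-equivariant holomorphic line bundle on $F$, let $\chi$ be a character of $P$, and put $L=G^{\mathbb C}\times_P(\mathbb C_\chi\otimes L_F)$. Lemma 2 holds for this $L$, since it used only that $P$ acts on $L|_F$ through an abelian group.

For a $T$-invariant norm on $L_F$, the first half of the proof of Lemma 1 shows that $\langle\Phi,W\rangle=\ell(iW)/2\pi$ defines a moment map for its curvature. The proof of the Theorem then applies with $\frac i{2\pi}d\chi$ and $\Phi$ in place of $\mu(o)$ and $\mu_\rho$. It shows that $L$ is positive if and only if $L_F$ is positive and
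$$\tfrac{i}{2\pi}\,d\chi|_{\mathfrak z}+\tau^*\Phi(F)\subset\mathcal C^\vee,$$
where $\Phi$ comes from any positively curved invariant norm on $L_F$. For toric $F$ this is Yao's criterion [Y, Theorem 2].
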